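\documentclass[a4paper,10pt,notitlepage,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath,mathtools}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\textbf{Optimal conditions for the absence of eigenvalues\\
of Robin Laplacians on the half-space}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
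We show that the Laplacian in the half-space with a bounded complex Robin
coefficient~$\alpha$ has no eigenvalues whenever $\Re\alpha\geq0$, and that no
weaker condition on the real part suffices. Positive eigenvalues are absent
as soon as the negative part of $\Re\alpha$ is $o(|x|^{-1/2})$ at infinity, and
this rate is sharp. If $|\arg\alpha|\leq\theta<\pi/2$, the operator is similar
to the Neumann Laplacian, its Schr\"odinger group obeys the optimal bound
$\tan(\pi/4+\theta/2)$, and uniform resolvent estimates hold.
\end{abstract}

\section{Introduction}

Criteria for the absence of eigenvalues of Schr\"odinger operators with complex
potentials usually ask the potential to be small or repulsive. Smallness enters
through Kato's theory of smooth perturbations~\cite{Kato66} or through uniform
Sobolev inequalities~\cite{Frank11}, and repulsivity through the method of
multipliers~\cite{FKV}. Both approaches have been carried over to potentials
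living on the boundary of a half-space, by Frank~\cite{Frank17} and by Cossetti
and Krej\v{c}i\v{r}\'ik~\cite{CK}, respectively. The purpose of this paper is to
show that, in this geometry, the sign of the real part is all that is needed,
and that for positive eigenvalues only its behaviour at infinity matters.

Let $n\geq1$, $d:=n-1$ and $\Omega:=\R^d\times(0,\infty)$. We write $(x,y)$ for
the points of~$\Omega$, identify $\partial\Omega$ with~$\R^d$ and denote the
trace map by~$\gamma$. For $\alpha\in L^\infty(\partial\Omega;\C)$, the Robin
Laplacian $H_\alpha$ is the m-sectorial operator in $L^2(\Omega)$ generated by
the form
\[
  h_\alpha[u]:=\int_\Omega\abs{\nabla u}^2
  +\int_{\partial\Omega}\alpha\,\abs{\gamma u}^2,
  \qquad u\in H^1(\Omega).
\]
It acts as $-\Delta$ with the boundary condition $-u_y+\alpha u=0$, and
$H_\alpha^*=H_{\bar\alpha}$. In particular, $H_0$ is the Neumann Laplacian.

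The point spectrum $\sigma_\mathrm{p}(H_\alpha)$ was shown to be empty
in~\cite[Thms.~1.1--1.3]{CK} in three situations:
\begin{itemize}
\item $\alpha\geq0$ is Lipschitz and $x\cdot\nabla\alpha\leq0$;
\item $n\geq3$, $\Re\alpha\geq\abs{\Im\alpha}$, and $x\alpha$ and
$(-\Delta)^{1/4}(x\alpha)$ are small in $L^\infty$ and $L^{2(n-1)}$,
respectively;
\item $n\geq4$, $\alpha$ is Lipschitz, $\Re\alpha\geq\abs{\Im\alpha}$,
$x\cdot\nabla\Re\alpha\leq0$, and $x\Im\alpha$ and its divergence satisfy a
smallness condition.
\end{itemize}
Our first result contains all three and cannot be improved in terms of the real
part.

\begin{theorem}\label{thm:accretive}
Let $n\geq1$.
\begin{enumerate}
\item[\rm(i)] If $\alpha\in L^\infty(\partial\Omega;\C)$ satisfies
\begin{equation}\label{hp:accretive}
  \Re\alpha\geq0,
\end{equation}
then $\sigma_\mathrm{p}(H_\alpha)=\varnothing$. Moreover,
$\sigma(H_\alpha)=[0,\infty)$ and the spectrum is purely continuous.
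\item[\rm(ii)] If $a\in L^\infty(\partial\Omega;\R)$ is negative on a set of
positive measure, then there is a smooth bounded real function~$b$ such that
$H_{a+ib}$ has a non-real eigenvalue.
\end{enumerate}
\end{theorem}

Part~(i) has a very short proof. It combines two known facts: the eigenvalue
problem reduces to an equation for the Dirichlet-to-Neumann operator
$\sqrt{-\Delta_x-\lambda}$, as in Frank and Shterenberg~\cite{FSh} (see
also~\cite{Frank17}), and this operator has non-negative real part, which is a
standard tool in scattering by rough surfaces~\cite{CWM}. The smallness
condition on $\int\abs{\alpha}^{n-1}$ obtained in~\cite{Frank17} for $n\geq3$
is not comparable with~\eqref{hp:accretive}.

Non-real eigenvalues can thus be created by an arbitrarily small negative part
$(\Re\alpha)_-:=\max\{-\Re\alpha,0\}$. Positive eigenvalues cannot. This is our
main result.

\begin{theorem}\label{thm:positive}
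Let $n\geq2$.
\begin{enumerate}
\item[\rm(i)] If $\alpha\in L^\infty(\partial\Omega;\C)$, then every positive
eigenvalue~$\lambda$ of $H_\alpha$ satisfies
\begin{equation}\label{eq:Kato}
  \lambda^{1/4}\leq 8\,\limsup_{\abs{x}\to\infty}\,
  \abs{x}^{1/2}\,(\Re\alpha(x))_- .
\end{equation}
In particular, there are none if $(\Re\alpha)_-=o(\abs{x}^{-1/2})$ at infinity.
\item[\rm(ii)] There is a continuous real function~$\alpha$ with
$\abs{\alpha(x)}\leq C(1+\abs{x})^{-1/2}$ and $1\in\sigma_\mathrm{p}(H_\alpha)$.
\end{enumerate}
\end{theorem}

The two parts are counterparts of Kato's theorem~\cite{Kato59} and of the von
Neumann--Wigner example for $-\Delta+V$ (see~\cite{IJ,Cuenin} for related
constructions). There the critical decay is $\abs{x}^{-1}$ and it is imposed
on~$\abs{V}$. Here it is $\abs{x}^{-1/2}$, and nothing but boundedness is
required of $\Im\alpha$ and of the positive part of $\Re\alpha$. We do not
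determine the best constant in~\eqref{eq:Kato}; for $n=2$ it lies between
$1.35$ and~$8$ (Remark~\ref{rmk:constant}). For a constant coefficient, a
Rellich-type theorem is the subject of the recent work~\cite{Watanabe}.

In the self-adjoint setting, this leads to a necessary and sufficient condition.

\begin{theorem}\label{thm:self-adjoint}
Let $n\geq2$ and let $\alpha\in L^\infty(\partial\Omega;\R)$ satisfy
$\alpha_-=o(\abs{x}^{-1/2})$ at infinity. Then
$\sigma_\mathrm{p}(H_\alpha)=\varnothing$ if and only if $h_\alpha[u]>0$ for all
non-zero $u\in H^1(\Omega)$. In particular,
$\sigma_\mathrm{p}(H_\alpha)=\varnothing$ if $n\geq3$ and
\begin{equation}\label{hp:Hardy}
  \alpha(x)\geq-\frac{c_n}{\abs{x}},\qquad
  c_n:=2\,\frac{\Gamma(n/4)^2}{\Gamma((n-2)/4)^2},
\end{equation}
and $c_n$ cannot be replaced by any larger number.
\end{theorem}

Much more than the absence of eigenvalues is true when $\alpha$ takes its values
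in a sector,
\begin{equation}\label{hp:sector}
  \Re\alpha\geq0,\qquad\abs{\Im\alpha}\leq\tan\theta\,\Re\alpha,
  \qquad\text{where}\quad 0\leq\theta<\pi/2 .
\end{equation}
The hypothesis $\Re\alpha\geq\abs{\Im\alpha}$ of~\cite{CK} is the case
$\theta=\pi/4$.

\begin{theorem}\label{thm:similar}
Let $n\geq1$, let $\alpha\in L^\infty(\partial\Omega;\C)$
satisfy~\eqref{hp:sector} and put $\kappa:=\tan(\pi/4+\theta/2)$. Then
$-iH_\alpha$ generates a strongly continuous group and
\begin{equation}\label{eq:group}
  \sup_{t\in\R}\,\norm{e^{-itH_\alpha}}\leq\kappa .
\end{equation}
The strong limits $W_\pm:=\lim_{t\to\pm\infty}e^{itH_\alpha}e^{-itH_0}$ exist
and are invertible, with
\[
  H_\alpha=W_\pm H_0W_\pm^{-1},\qquad
  \norm{W_\pm}\leq\kappa,\qquad\norm{W_\pm^{-1}}\leq\kappa .
\]
Equality holds in~\eqref{eq:group} for the constant $\alpha=e^{i\theta}$, and
for $\alpha=i$ the operator is not similar to a self-adjoint one.
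\end{theorem}

For $\theta=0$, the theorem says that $H_\alpha$ is unitarily equivalent to
$H_0$, hence purely absolutely continuous, for every bounded $\alpha\geq0$. For
periodic $\alpha\geq0$ this is due to Frank~\cite{Frank06} (see also~\cite{FSh}).
Lattice models with non-decaying boundary potentials were studied by
Jak\v{s}i\'c and Last~\cite{JL}. In one dimension, similarity to a self-adjoint
operator is well understood; see~\cite{Hussein} and the references there.

Finally, $H_\alpha$ inherits the uniform resolvent estimates of the free
Laplacian. Let $R_\alpha(\lambda):=(H_\alpha-\lambda)^{-1}$, let $R_D(\lambda)$
be the resolvent of the Dirichlet Laplacian in~$\Omega$, and set
\[
  \nu_\lambda(g):=\abs{\ip{R_0(\lambda)g}{g}}^{1/2}
  +\abs{\ip{R_D(\lambda)g}{g}}^{1/2},
  \qquad r(x,y):=\sqrt{\abs{x}^2+y^2}.
\]

\begin{theorem}\label{thm:resolvent}
Let $n\geq1$ and let $\alpha\in L^\infty(\partial\Omega;\C)$
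satisfy~\eqref{hp:sector}. For all $\lambda\in\C\setminus[0,\infty)$ and
$g,g'\in L^2(\Omega)$,
\begin{equation}\label{eq:comparison}
  \abs{\ip{(R_\alpha(\lambda)-R_D(\lambda))g}{g'}}
  \leq\frac{3}{\cos\theta}\,\nu_\lambda(g)\,\nu_\lambda(g') .
\end{equation}
Consequently, if $n\geq3$ and $\frac{2n}{n+2}\leq p\leq\frac{2(n+1)}{n+3}$, then
\begin{equation}\label{eq:uniform}
  \norm{r^{-1}R_\alpha(\lambda)r^{-1}}_{L^2\to L^2}\leq\frac{C_n}{\cos\theta},
  \qquad
  \norm{R_\alpha(\lambda)}_{L^p\to L^{p'}}
  \leq\frac{C_{n,p}}{\cos\theta}\,\abs{\lambda}^{\frac np-\frac n2-1}.
\end{equation}
For $\alpha=i$, the first norm in~\eqref{eq:uniform} is not bounded
in~$\lambda$.
\end{theorem}

The first estimate in~\eqref{eq:uniform} is that of~\cite[Thm.~1.4]{CK}, now
without smallness, decay or regularity of~$\alpha$. We do not address the
gradient estimate of~\cite[Thm.~1.5]{CK}.

The rest of the paper is arranged as follows. Section~\ref{Sec.pre} reduces the
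problem to the boundary and states two weighted inequalities, whose proofs are
deferred to Appendix~\ref{App}. The theorems are proved in
Section~\ref{Sec.proofs}.

\section{Preliminaries}\label{Sec.pre}

Inner products are conjugate linear in the second argument, and a hat denotes
the unitary Fourier transform in~$x$. If $n=1$, then $L^2(\R^d)=\C$ and $\xi=0$.
For $\lambda\in\C$ let
\[
  \Xi_\lambda:=\{\xi\in\R^d:\ \abs{\xi}^2-\lambda\notin(-\infty,0]\},
  \qquad
  \Lambda_\lambda(\xi):=\sqrt{\abs{\xi}^2-\lambda}\quad(\xi\in\Xi_\lambda),
\]
where the root has \emph{positive} real part. The same symbol $\Lambda_\lambda$
denotes the Fourier multiplier. If $\hat f=0$ outside $\Xi_\lambda$, we define
$P_\lambda f$ by
$\widehat{P_\lambda f}(\xi,y):=e^{-y\Lambda_\lambda(\xi)}\hat f(\xi)$. Whenever
$P_\lambda f\in H^1(\Omega)$, an integration by parts in~$y$ gives
\begin{equation}\label{eq:Green}
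  h_0[P_\lambda f,v]-\lambda\ip{P_\lambda f}{v}
  =\ip{\Lambda_\lambda f}{\gamma v},\qquad v\in H^1(\Omega).
\end{equation}

\begin{lemma}\label{lemma:reduction}
A number $\lambda\in\C$ is an eigenvalue of $H_\alpha$ if and only if there is a
non-zero $f\in H^1(\R^d)$ such that
\begin{equation}\label{eq:reduced}
  \hat f=0\ \text{ outside }\Xi_\lambda,\qquad
  \int_{\Xi_\lambda}\frac{\abs{\hat f}^2}{\Re\Lambda_\lambda}\,d\xi<\infty,
  \qquad
  \Lambda_\lambda f+\alpha f=0 .
\end{equation}
\end{lemma}
\begin{proof}
Let $u$ be an eigenfunction and $f:=\gamma u$. For almost every~$\xi$, the
function $\hat u(\xi,\cdot)$ is a square-integrable solution of
$\hat u_{yy}=(\abs{\xi}^2-\lambda)\hat u$ on $(0,\infty)$. It therefore vanishes
if $\xi\notin\Xi_\lambda$, and $u=P_\lambda f$. The integral
in~\eqref{eq:reduced} equals $2\norm{u}^2$. By~\eqref{eq:Green},
$\Lambda_\lambda f=-\alpha f\in L^2(\R^d)$, so $f\in H^1(\R^d)$. Conversely,
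\eqref{eq:reduced} implies $P_\lambda f\in H^1(\Omega)$, and this is an
eigenfunction by~\eqref{eq:Green}.
\end{proof}

\begin{lemma}\label{lemma:Krein}
Let $\Re\alpha\geq0$ and $\lambda\in\C\setminus[0,\infty)$. Then
$\lambda\notin\sigma(H_\alpha)$ and, for $g\in L^2(\Omega)$,
\begin{equation}\label{eq:Krein}
  R_\alpha(\lambda)g=R_0(\lambda)g+P_\lambda(f-f_0)=R_D(\lambda)g+P_\lambda f,
\end{equation}
where $f_0:=\gamma R_0(\lambda)g$ and $f\in H^{1/2}(\R^d)$ is the unique
solution of $(\Lambda_\lambda+\alpha)f=\Lambda_\lambda f_0$.
\end{lemma}
\begin{proof}
Both $\Re\Lambda_\lambda$ and $\abs{\Lambda_\lambda}$ are comparable to
$1+\abs{\xi}$. Hence $P_\lambda:H^{1/2}(\R^d)\to H^1(\Omega)$ is bounded, and
$\Lambda_\lambda+\alpha:H^{1/2}\to H^{-1/2}$ is invertible by the Lax--Milgram
lemma. By~\eqref{eq:Green}, $u:=R_0(\lambda)g+P_\lambda(f-f_0)$ solves
$(H_\alpha-\lambda)u=g$, and by Lemma~\ref{lemma:reduction} it is the only
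solution. Finally, $R_0(\lambda)g-P_\lambda f_0$ solves the Dirichlet problem.
\end{proof}

We now prepare the proof of Theorem~\ref{thm:positive}, so let $d\geq1$. Put
\[
  L:=-\Delta_x-1,\qquad
  \G:=\{k\in L^2(\R^d):\ \hat k(\xi)=0\text{ for }\abs{\xi}<1\}.
\]
The restriction of $L$ to $\G$ is non-negative and injective, and its square
root is~$\Lambda_1$. We shall need weights that lead from bounded ones to an
exponential one. Fix a smooth function $\zeta:\R\to[0,1]$ with $\zeta=1$ on
$(-\infty,0]$, $\zeta=0$ on $[1,\infty)$ and $-2\leq\zeta'\leq0$. Given
parameters
\[
  K\geq1,\qquad N\geq1,\qquad \log(K^2N^2)\leq T<\infty,\qquad
  T\leq T'\leq\infty,
\]
define, for $\rho\geq K$,
\begin{gather*}
  a_N(\rho):=\frac{N\rho}{\rho+KN},\qquad
  \zeta_T(\rho):=\zeta\Big(\frac{\log\rho-T}{KN}\Big),\qquad\zeta_\infty:=1,\\
  a:=\zeta_T\,(a_N-\tfrac12)+\tfrac12\,\zeta_{T'},\qquad
  F(\rho):=\int_K^\rho\frac{a(s)}{s}\,ds .
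\end{gather*}
The function $a_N$ comes from the weights of Froese and Herbst~\cite{FH}. On
$\R^d$ we set
\begin{equation}\label{eq:weight}
  \rho:=\sqrt{K^2+\abs{x}^2},\qquad
  w:=\exp\Big(2F(\rho)+\frac4K\arctan^2\frac{\abs{x}}{K}\Big),
\end{equation}
and we write $\ip{\cdot}{\cdot}_w$ and $\norm{\cdot}_w$ for the inner product
and norm of $L^2(\R^d,w\,dx)$. Since $\frac12\leq a_N\leq\min\{N,\rho/K\}$ and
$0\leq a\leq a_N$, the following properties hold.
\begin{enumerate}
\item[(W1)] $e^{2F}\leq w\leq e^{\pi^2/K}e^{2F}$ and $0\leq F\leq\rho/K$.
\item[(W2)] If $T'<\infty$, then $w$ is bounded. As $T'\to\infty$, it increases
to the weight with $T'=\infty$. For the latter, $a\geq\frac12$ and $w/\rho$ is
bounded.
\item[(W3)] If $T'=\infty$, then $F\to\rho/K-1$ pointwise as first $T\to\infty$
and then $N\to\infty$.
\end{enumerate}

\begin{lemma}\label{lemma:weighted}
There is $K_0$, depending only on~$d$, such that the following holds for
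$K\geq K_0$ and all $N,T,T'$.
\begin{enumerate}
\item[\rm(i)] If $T'<\infty$ and $k\in\G\cap H^2(\R^d)$, then
\begin{equation}\label{eq:Garding}
  \Re\ip{Lk}{k}_w\geq-\frac{4\pi}{K}\,\norm{\rho^{-1/2}k}_w^2 .
\end{equation}
\item[\rm(ii)] If $T'=\infty$ and $k\in H^2(\R^d)$ is such that $\norm{k}_w$ and
$\norm{Lk}_w$ are finite, then
\begin{equation}\label{eq:Morawetz}
  \norm{\rho^{-1/2}k}_w^2\leq\frac98\,\norm{k}_w\,\norm{Lk}_w .
\end{equation}
\end{enumerate}
\end{lemma}

Inequality~\eqref{eq:Morawetz} is a Morawetz-type estimate. The key
is~\eqref{eq:Garding}, which says that the positivity of $L$ on $\G$ survives
the weight up to a small error, uniformly in~$N$. The idea is that $e^{-tL}k$
stays bounded for $k\in\G$, while a suitably weighted norm of it is convex
in~$t$ and must therefore decrease. Convexity arguments of this kind go back to
Agmon and Nirenberg; our computation follows the scheme of~\cite{EKPV}.

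\section{Proofs}\label{Sec.proofs}

\subsection{Accretive setting: Proof of Theorem~\ref{thm:accretive}}

\subsubsection*{$\bullet$ Part (i).}
If $f$ satisfies~\eqref{eq:reduced}, then
\[
  0=\Re\ip{\Lambda_\lambda f+\alpha f}{f}
  =\int_{\Xi_\lambda}\Re\Lambda_\lambda\,\abs{\hat f}^2\,d\xi
  +\int_{\R^d}\Re\alpha\,\abs{f}^2\,dx .
\]
Since $\Re\Lambda_\lambda>0$ on $\Xi_\lambda$, we get $f=0$. Thus $H_\alpha$ has
no eigenvalues. The same holds for its adjoint $H_{\bar\alpha}$, so there is no
residual spectrum. Lemma~\ref{lemma:Krein} gives
$\sigma(H_\alpha)\subset[0,\infty)$, and Weyl sequences in $C_0^\infty(\Omega)$
give the reverse inclusion.

\subsubsection*{$\bullet$ Part (ii).}
If $n=1$, take $b=1$ and the eigenfunction $e^{(a+i)y}$. Let $n\geq2$. After a
translation, $0$ is a Lebesgue point of~$a$ and $a(0)<0$. Fix a real
$V\in C_0^\infty(\R^d)$ such that $-\Delta+V$ has a simple negative eigenvalue
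$E_0$, with normalised eigenfunction~$\psi_0$. Put $\eta_0:=\norm{a}_\infty+1$.
For small $\eps>0$ and $\eta\in[0,\eta_0]$, define
\[
  \omega(\xi):=\sqrt{(1+i\eta\eps^3)^2-\eps^2\abs{\xi}^2},\qquad
  m(\xi):=\frac{2(1-\omega)}{\eps^2}
  =\frac{2(\abs{\xi}^2-2i\eta\eps+\eta^2\eps^4)}{1+\omega},
\]
with $\omega$ in the closed first quadrant, and consider the operator
\[
  M:=m(-i\nabla)+V-2i\eps\,a(\eps^2\,\cdot\,)
\]
in $L^2(\R^d)$ with domain $H^1(\R^d)$. As $\eps\to0$, we have
$m\to\abs{\xi}^2$ locally uniformly, while
$\abs{m}\geq2\abs{\xi}^2/(3+\abs{\xi})$. Hence
$(m-z)^{-1}\to(\abs{\xi}^2-z)^{-1}$ uniformly for every $z<0$, and
$M\to-\Delta+V$ in the norm-resolvent sense, all uniformly in~$\eta$. Moreover,
$m$ depends continuously on~$\eta$ in the supremum norm, because
$\abs{\omega-\omega'}^2\leq\abs{\omega^2-\omega'^2}$ for $\omega,\omega'$ in the
same quadrant. By perturbation theory \cite[Sec.~IV.3]{Kato}, for small $\eps$
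the operator $M$ has a simple eigenvalue $E$ near~$E_0$, continuous in~$\eta$,
with a normalised eigenfunction $\psi$ that tends to $\psi_0$ in $L^2$ as
$\eps\to0$. Taking the imaginary part of $\ip{M\psi}{\psi}$, we find
\begin{equation}\label{eq:ImE}
  -\frac{\Im E}{2\eps}
  =\int\eps^{-3}\Im\omega\,\abs{\hat\psi}^2\,d\xi
  +\int a(\eps^2x)\,\abs{\psi}^2\,dx .
\end{equation}
For $\eta=\eta_0$ we have
$\eps^{-3}\Im\omega(\xi)\geq\eps^{-3}\Im\omega(0)=\eta_0$, so~\eqref{eq:ImE} is
positive. For $\eta=0$, the function $\Im\omega$ vanishes unless
$\abs{\xi}>1/\eps$. In that region $\abs{m}=2\abs{\xi}/\eps$ and
$\eps^{-3}\Im\omega\leq\eps^{-2}\abs{\xi}\leq\eps\abs{m}^2/4$. The eigenvalue
equation shows that $\norm{m\hat\psi}$ is bounded, so the first integral
in~\eqref{eq:ImE} is $O(\eps)$. The second tends to $a(0)<0$. Thus, for small
$\eps$, there is $\eta\in(0,\eta_0)$ for which $E$ is real. Set
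\[
  \lambda:=(\eps^{-3}+i\eta)^2,\qquad f(x):=\psi(x/\eps^2),\qquad
  b(x):=\eps^{-3}+\frac{V(x/\eps^2)-E}{2\eps}.
\]
Since $\Lambda_\lambda(\xi/\eps^2)=-i\eps^{-3}\omega(\xi)$, the equation
$M\psi=E\psi$ is equivalent to $(\Lambda_\lambda+a+ib)f=0$. As
$\lambda\notin\R$, Lemma~\ref{lemma:reduction} applies. \qed

\subsection{Positive eigenvalues: Proof of Theorem~\ref{thm:positive}}

\subsubsection*{$\bullet$ Part (i).}
Replacing $\alpha$ by $\lambda^{-1/2}\alpha(\lambda^{-1/2}\,\cdot\,)$, we may
assume $\lambda=1$. By Lemma~\ref{lemma:reduction}, there is a non-zero
$f\in\G\cap H^1(\R^d)$ with
\[
  L^{1/2}f+\alpha f=0,\qquad L^{-1/4}f\in L^2(\R^d).
\]
Suppose that $\limsup\abs{x}^{1/2}(\Re\alpha)_-<\eps<1/8$. We shall show that
$f$ decays exponentially. Fix $K\geq K_0$ with $8\eps+64\pi/K<1$. Outside some
ball, $-\Re\alpha\leq\eps\rho^{-1/2}$. On that ball the weights are uniformly
bounded by~(W1). Hence, for $T'<\infty$,
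\begin{equation}\label{eq:start}
  \Re\ip{L^{1/2}f}{f}_w=-\int w\Re\alpha\,\abs{f}^2
  \leq\eps\,\norm{\rho^{-1/4}f}_w^2+A,
\end{equation}
with a constant $A$ independent of $N,T,T'$.

For $s>0$ split $f=f_s+g_s$, where
\[
  f_s:=s(L+s)^{-1}f\in\G\cap H^2,\qquad g_s:=L(L+s)^{-1}f=s^{-1}Lf_s .
\]
With $d\mu:=\pi^{-1}s^{-1/2}\,ds$ on $(0,\infty)$, we have
$L^{1/2}f=\int g_s\,d\mu$ as an improper integral in~$L^2$. Define
\[
  E:=\int\norm{g_s}_w^2\,d\mu,\qquad
  I:=\int s^{-1}\norm{\rho^{-1/2}f_s}_w^2\,d\mu .
\]
By the spectral theorem,
\[
  E\leq\tfrac12\norm{w}_\infty\norm{L^{1/4}f}^2,\qquad
  I\leq\tfrac12\norm{w/\rho}_\infty\norm{L^{-1/4}f}^2 .
\]
So $I$ is always finite, and $E$ is finite if $T'<\infty$. We relate these
quantities in three ways.

First, let $T'<\infty$. Since
$\ip{g_s}{f}_w=\norm{g_s}_w^2+s^{-1}\ip{Lf_s}{f_s}_w$,
inequality~\eqref{eq:Garding} gives
\begin{equation}\label{eq:first}
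  \Re\ip{L^{1/2}f}{f}_w\geq E-\frac{4\pi}{K}\,I .
\end{equation}

Second, the Cauchy--Schwarz inequality gives, pointwise in~$x$,
\[
  \frac{\abs{f}^2}{1+16s\rho}\leq\abs{g_s}^2+\frac{\abs{f_s}^2}{16s\rho}.
\]
As $\int(1+16s\rho)^{-1}d\mu=\frac14\rho^{-1/2}$, it follows for every $T'$ that
\begin{equation}\label{eq:second}
  \norm{\rho^{-1/4}f}_w^2\leq4E+\tfrac14I .
\end{equation}
Combining \eqref{eq:start}--\eqref{eq:second}, we obtain
\begin{equation}\label{eq:combined}
  (1-4\eps)\,E\leq\Big(\frac{4\pi}{K}+\frac\eps4\Big)I+A .
\end{equation}
By (W2) and monotone convergence, \eqref{eq:combined} also holds for
$T'=\infty$. In particular, $E$ is finite in that case too.

Third, let $T'=\infty$ and put $k_s:=f_{16s}-f_s=g_s-g_{16s}$. Then
$Lk_s=s(16g_{16s}-g_s)$, so~\eqref{eq:Morawetz} yields, for almost every~$s$,
\[
  s^{-1}\norm{\rho^{-1/2}k_s}_w^2\leq\tfrac98
  \big(\norm{g_s}_w+\norm{g_{16s}}_w\big)
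  \big(\norm{g_s}_w+16\norm{g_{16s}}_w\big).
\]
A change of variables shows that
\[
  \int\norm{g_{16s}}_w^2\,d\mu=\tfrac14E,\qquad
  \int s^{-1}\norm{\rho^{-1/2}f_{16s}}_w^2\,d\mu=4I .
\]
Since $I<\infty$, the triangle and Cauchy--Schwarz inequalities give
\begin{equation}\label{eq:third}
  I=(2\sqrt I-\sqrt I)^2\leq\int s^{-1}\norm{\rho^{-1/2}k_s}_w^2\,d\mu
  \leq\tfrac98\cdot\tfrac32\cdot9\,E\leq16E .
\end{equation}

Inserting~\eqref{eq:third} into~\eqref{eq:combined} and~\eqref{eq:second}, we
arrive at
\[
  \norm{\rho^{-1/4}f}_w^2\leq8E\leq\frac{8A}{1-8\eps-64\pi/K}.
\]
The right-hand side does not depend on $T$ or~$N$. By (W1), (W3) and Fatou's
lemma, $\int e^{2\rho/K}\rho^{-1/2}\abs{f}^2<\infty$. Hence $\hat f$ is real
analytic on~$\R^d$. It vanishes on the unit ball, so $f=0$, a contradiction.

\subsubsection*{$\bullet$ Part (ii).}
We start from a function in $\G$ for which $L^{1/2}f_0$ decays faster than
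$f_0$ by a factor $\abs{x}^{-1/2}$, and correct it at high frequencies so that
$L^{1/2}f/f$ stays bounded at the zeros.

Write $x=(x_1,x_\perp)$ and $\langle x_\perp\rangle:=(1+\abs{x_\perp}^2)^{1/2}$.
For a parameter $\ell\geq1$ put $\varrho:=\ell+\abs{x}$ and
\begin{gather*}
  \phi_\ell:=(\ell+\langle x_\perp\rangle-ix_1)^{-n},\qquad
  \Theta:=x_1+n\arctan\frac{x_1}{\ell+\langle x_\perp\rangle},\\
  f_0:=\Im(e^{ix_1}\phi_\ell)=\abs{\phi_\ell}\sin\Theta .
\end{gather*}
All constants below are independent of~$\ell$. Note that $\abs{\phi_\ell}$ is
comparable to $\varrho^{-n}$, that $\partial_1\Theta\geq1$ and that
$\abs{\partial_1^2\Theta}\leq C$. The formula
\[
  \phi_\ell=\frac1{\Gamma(n)}\int_0^\infty\tau^{n-1}
  e^{-\tau(\ell+\langle x_\perp\rangle)}e^{i\tau x_1}\,d\tau
\]
shows that $e^{ix_1}\phi_\ell$ and $f_0$ belong to $\G\cap H^2$, and that
\[
  e^{-tL}(e^{ix_1}\phi_\ell)=e^{ix_1}e^{t\Delta}\phi_{\ell+2t},\qquad
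  Le^{-tL}(e^{ix_1}\phi_\ell)
  =-e^{ix_1}e^{t\Delta}(\Delta+2i\partial_1)\phi_{\ell+2t}.
\]
We have $\abs{(\Delta+2i\partial_1)\phi_{\ell+2t}}\leq C(\varrho+t)^{-n-1}$.
Convolution with the heat kernel preserves bounds of this form, because
$\varrho(x)+t\leq(\varrho(x-z)+t)(1+\abs{z}/(1+t))$. Therefore
$\abs{Le^{-tL}f_0}\leq C(\varrho+t)^{-n-1}$ and
$\norm{e^{-tL}f_0}\leq C(1+t)^{-(n+1)/2}$. From
$L^{-1/2}=\pi^{-1/2}\int_0^\infty t^{-1/2}e^{-tL}\,dt$ we conclude that
$L^{-1/4}f_0\in L^2$ and that $g_0:=L^{1/2}f_0$ is continuous, with
$\abs{g_0}\leq C\varrho^{-n-1/2}$.

Let $X$ be the Banach space of continuous real functions with finite norm
$\norm{g}_X:=\sup\varrho^{n+1/2}\abs{g}$. Take a real radial
$\chi\in C_0^\infty(\R^d)$ equal to~$1$ for $\abs{\xi}\leq2$. Let $\Pi$ and $Q$
be the Fourier multipliers with symbols $\chi$ and
$(1-\chi)(\abs{\xi}^2-1)^{-1/2}$. Their kernels are real and integrable against
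every power of $1+\abs{x}$, so they are bounded on~$X$ uniformly in~$\ell$. For
an integer $M\geq1$ let $c:=\cos(2M\Theta)$. Writing
$c=(2M\partial_1\Theta)^{-1}\partial_1\sin(2M\Theta)$ and integrating by parts,
we get $\norm{\Pi c\Pi}_{X\to X}\leq C/M$. Fix $M$ such that
$\norm{(c\Pi)^2}_{X\to X}\leq\frac12$. Then $1-c\Pi$ is invertible on~$X$,
uniformly in~$\ell$. For $g\in X$ define
\[
  f:=f_0-Qg,\qquad
  \alpha_g:=-\frac{g_0+\Pi g}{\abs{\phi_\ell}}\,
  \frac{1-\cos(2M\Theta)}{\sin\Theta}.
\]
The last fraction is a trigonometric polynomial in~$\Theta$. Thus $\alpha_g$ is
real and continuous, and $\abs{\alpha_g}\leq C(1+\norm{g}_X)\varrho^{-1/2}$.
Since $L^{1/2}f=g_0+\Pi g-g$ and $\alpha_gf_0=-(1-c)(g_0+\Pi g)$, the equation
$L^{1/2}f+\alpha_gf=0$ is equivalent to
\[
  g=(1-c\Pi)^{-1}\big(cg_0-\alpha_g\,Qg\big).
\]
On bounded subsets of $X$, the map $g\mapsto\alpha_g\,Qg$ has size and Lipschitz
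constant $O(\ell^{-1/2})$. For large $\ell$, the contraction principle gives a
solution with $\norm{g}_X\leq C$. Then
$\abs{Qg}\leq C\ell^{-1/2}\abs{\phi_\ell}$, so $f\neq0$ for large~$\ell$. As
$Qg\in H^1$ has frequencies in $\{\abs{\xi}\geq2\}$, the function $f$
satisfies~\eqref{eq:reduced} with $\lambda=1$ and $\alpha=\alpha_g$. \qed

\begin{remark}\label{rmk:constant}
For $n=2$ and $s>3/4$, the function $f:=e^{ix}(1-ix)^{-s}$
satisfies~\eqref{eq:reduced} with $\lambda=1$ and the complex coefficient
\[
  \alpha:=-\frac{(1-ix)^s}{\Gamma(s)}\int_0^\infty\sqrt{2\tau+\tau^2}\,
  \tau^{s-1}e^{-\tau(1-ix)}\,d\tau
  \sim-\sqrt2\,\frac{\Gamma(s+\frac12)}{\Gamma(s)}\,(1-ix)^{-1/2}
  \qquad(\abs{x}\to\infty).
\]
Letting $s\to3/4$, we see that the constant in~\eqref{eq:Kato} cannot be smaller
than $\Gamma(\frac34)/\Gamma(\frac54)>1.35$.
\end{remark}

\subsection{Self-adjoint setting: Proof of Theorem~\ref{thm:self-adjoint}}

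Positive eigenvalues are excluded by Theorem~\ref{thm:positive}. If
$h_\alpha[u]>0$ for all $u\neq0$, there are no others. Suppose instead that
$h_\alpha[u]\leq0$ for some $u\neq0$. If $H_\alpha\geq0$, then
$u\in\ker H_\alpha$. Otherwise $H_\alpha$ has negative spectrum. This consists
of eigenvalues, since $\alpha_-$ vanishes at infinity and the form
$\int\alpha_-\abs{\gamma u}^2$ is therefore compact on $H^1(\Omega)$.

For $n\geq3$ and $f=\gamma u$ we have
\[
  \int_\Omega\abs{\nabla u}^2\geq\int_{\R^d}\abs{\xi}\abs{\hat f}^2
  \geq c_n\int_{\R^d}\frac{\abs{f}^2}{\abs{x}} .
\]
The first inequality is an equality for harmonic~$u$. The second is Herbst's
inequality~\cite{Herbst}; its constant is sharp and it is strict for $f\neq0$
\cite[Thm.~1.1]{FS}. Hence~\eqref{hp:Hardy} implies $h_\alpha[u]>0$ for
$u\neq0$. If $c>c_n$, sharpness and monotone convergence show that $h_\alpha$
takes a negative value for $\alpha=-c/(\abs{x}+\eps)$ and small $\eps>0$. \qed

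\subsection{Similarity: Auxiliary result}

For $G\in L^2((0,T)\times\R^d)$, extended by zero, let
$\check G(\omega,\xi):=\int e^{i\omega t}\hat G(t,\xi)\,dt$, and define $Z_TG$
by
\[
  \ip{g}{Z_TG}=\int_0^T\ip{\gamma e^{-itH_0}g}{G(t)}\,dt,\qquad g\in H^1(\Omega).
\]
The Fourier transform in~$x$ and the cosine transform in~$y$ turn $H_0$ into
multiplication by $\abs{\xi}^2+k^2$, and $Z_TG$ into
$\sqrt{2/\pi}\,\check G(\abs{\xi}^2+k^2,\xi)$. Hence
\begin{equation}\label{eq:Z}
  \norm{Z_TG}^2=\frac1\pi\iint_{\omega>\abs{\xi}^2}
  \frac{\abs{\check G(\omega,\xi)}^2}{\sqrt{\omega-\abs{\xi}^2}}\,d\omega\,d\xi
  \leq C(1+T)\norm{G}^2 .
\end{equation}
Here we used $\abs{\check G}^2\leq T\int\abs{\hat G}^2dt$ where
$\omega-\abs{\xi}^2<1$, and Plancherel's theorem elsewhere. By duality,
$g\mapsto\gamma e^{-itH_0}g$ extends to a map from $L^2(\Omega)$ to
$L^2((0,T)\times\R^d)$ with norm at most $C\sqrt{1+T}$.

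\begin{lemma}\label{lemma:balance}
If $\Re\alpha\geq0$, then $-iH_\alpha$ generates a strongly continuous
semigroup. For each $g\in L^2(\Omega)$ there is a function $f(t,x)$,
square-integrable on every $(0,T)\times\R^d$, such that
\begin{equation}\label{eq:Duhamel}
  W(T)g:=e^{iTH_0}e^{-iTH_\alpha}g=g-iZ_T(\alpha f),
\end{equation}
and $q(T):=\int_0^T\!\int_{\R^d}\alpha\abs{f}^2\,dx\,dt$ satisfies
\begin{equation}\label{eq:balance}
  2\Im q(T)=\norm{W(T)g}^2-\norm{g}^2,\qquad
  \Re q(T)\leq-\Im\ip{W(T)g}{g}.
\end{equation}
\end{lemma}
\begin{proof}
Introduce the Volterra operator
\[
  (\mathcal MG)(t):=e^{i\pi/4}\int_0^t
  \frac{e^{i(t-s)\Delta_x}G(s)}{\sqrt{\pi(t-s)}}\,ds .
\]
Under the Laplace transform $\mathcal LG:=i\int_0^\infty e^{i\lambda t}G(t)\,dt$
it becomes $\Lambda_\lambda^{-1}$. Its norm in
$L^2((0,\infty)\times\R^d,e^{-2\eps t}dt\,dx)$ is at most $\eps^{-1/2}$. For
$\eps>\norm{\alpha}_\infty^2$, the equation
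\begin{equation}\label{eq:Volterra}
  f=\gamma e^{-itH_0}g-\mathcal M(\alpha f)
\end{equation}
therefore has a unique solution in that space. By~\eqref{eq:Z},
$U(t)g:=e^{-itH_0}(g-iZ_t(\alpha f))$ defines a strongly continuous,
exponentially bounded family. Let $\Im\lambda>\eps$ and
$f_0:=\gamma R_0(\lambda)g$. Then
$\mathcal Lf=f_0-\Lambda_\lambda^{-1}\alpha\mathcal Lf$. Since
$R_0(\lambda)\gamma^*=P_\lambda\Lambda_\lambda^{-1}$ by~\eqref{eq:Green},
Lemma~\ref{lemma:Krein} gives
\[
  \mathcal L(Ug)=R_0(\lambda)g-P_\lambda\Lambda_\lambda^{-1}\alpha\mathcal Lf
  =R_0(\lambda)g+P_\lambda(\mathcal Lf-f_0)=R_\alpha(\lambda)g .
\]
Thus $U$ is the semigroup generated by $-iH_\alpha$ \cite[Thm.~3.1.7]{ABHN},
and~\eqref{eq:Duhamel} holds.

Let $G$ be the restriction of $\alpha f$ to $(0,T)$ and $z:=Z_TG$. Inserting the
factor $e^{-\delta(t-s)}$ into the kernel of $\mathcal M$, using Plancherel's
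theorem and letting $\delta\to0$, we get
\[
  J:=\int_0^T\ip{\mathcal MG}{G}\,dt
  =\frac1{2\pi}\iint\frac{\abs{\check G(\omega,\xi)}^2}
  {\Lambda_{\omega+i0}(\xi)}\,d\omega\,d\xi .
\]
The symbol $1/\Lambda_{\omega+i0}$ is positive for $\omega<\abs{\xi}^2$ and
equals $i(\omega-\abs{\xi}^2)^{-1/2}$ for $\omega>\abs{\xi}^2$. Hence
$\Re J\geq0$ and $\Im J=\frac12\norm{z}^2$. Pairing~\eqref{eq:Volterra}
with~$G$ yields $\ip{g}{z}=\overline{q(T)}+J$. Consequently,
\begin{align*}
  \norm{g-iz}^2-\norm{g}^2&=\norm{z}^2-2\Im\ip{g}{z}=2\Im q(T),\\
  -\Im\ip{g-iz}{g}&=\Re\ip{g}{z}\geq\Re q(T). \qedhere
\end{align*}
\end{proof}

\subsection{Similarity: Proof of Theorem~\ref{thm:similar}}

\subsubsection*{$\bullet$ The group.}
By~\eqref{hp:sector}, $\abs{\Im q(T)}\leq\tan\theta\,\Re q(T)$. For
$\norm{g}=1$, it follows from~\eqref{eq:balance} that
$s:=\norm{e^{-iTH_\alpha}g}$ satisfies $s^2-1\leq2s\tan\theta$. Therefore
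$s\leq\tan\theta+1/\cos\theta=\kappa$. Complex conjugation transforms
$-iH_{\bar\alpha}$ into $iH_\alpha$, and $\bar\alpha$ also
satisfies~\eqref{hp:sector}. So the semigroup extends to a group
and~\eqref{eq:group} holds.

\subsubsection*{$\bullet$ The wave operators.}
By the same symmetries, it is enough to study
$W(T)^*=e^{iTH_{\bar\alpha}}e^{-iTH_0}$ as $T\to+\infty$. The existence of the
limit is proved by Kato's smoothness argument~\cite{Kato66}. Since
$\abs{\alpha}^2\leq\norm{\alpha}_\infty\Re\alpha/\cos\theta$ and
$\Re q(T)\leq\kappa\norm{g}^2$, we have
$\norm{\alpha f}_{L^2((0,\infty)\times\R^d)}\leq C\norm{g}$.
By~\eqref{eq:Duhamel} and duality, for $T<T'$,
\[
  \norm{W(T')^*v-W(T)^*v}^2\leq C^2\int_T^{T'}\norm{\gamma e^{-itH_0}v}^2\,dt .
\]
If $\tilde v(\xi,k)$ is the Fourier--cosine transform of~$v$, the integral over
all $t\in\R$ equals $2\iint\abs{\tilde v}^2k^{-1}\,dk\,d\xi$. This is finite for
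a dense set of~$v$. In view of~\eqref{eq:group}, $W(T)^*$ converges strongly to
an operator $W$ with $\kappa^{-1}\norm{v}\leq\norm{Wv}\leq\kappa\norm{v}$ and
$e^{-itH_{\bar\alpha}}W=We^{-itH_0}$.

The range of $W$ is closed. If $g$ is orthogonal to it, then
$\ip{W(T)g}{g}\to0$. The non-negative, non-decreasing function $\Re q(T)$ then
vanishes by~\eqref{eq:balance}, so $\alpha f=0$. Hence $W(T)g=g$ for all~$T$,
and $g=0$. Thus $W$ is invertible and $H_{\bar\alpha}=WH_0W^{-1}$.

\subsubsection*{$\bullet$ Optimality.}
For constant $\alpha$ the variables separate, so we may take $n=1$. For
$c\in C_0^\infty(0,\infty)$ supported away from the pole of~$S$, the function
\[
  u(t,y):=\int_0^\infty c(k)\,e^{-itk^2}\big(e^{-iky}+S(k)e^{iky}\big)\,dk,
  \qquad S(k):=\frac{ik+\alpha}{ik-\alpha},
\]
solves $iu_t=H_\alpha u$. By non-stationary phase, $\norm{u(t)}^2$ tends to
$2\pi\norm{c}^2$ as $t\to-\infty$ and to $2\pi\norm{Sc}^2$ as $t\to+\infty$. For
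$\alpha=e^{i\theta}$ we have
$\abs{S(1)}^2=(1+\sin\theta)/(1-\sin\theta)=\kappa^2$, which gives equality
in~\eqref{eq:group}. For $\alpha=i$ the function $S$ is unbounded, which rules
out similarity to a self-adjoint operator. \qed

\subsection{Resolvent estimates: Proof of Theorem~\ref{thm:resolvent}}

\subsubsection*{$\bullet$ The comparison.}
Note that $\nu_{\bar\lambda}=\nu_\lambda$. Passing to adjoints if necessary, we
assume $\Im\lambda\geq0$, so that $-\pi/2<\arg\Lambda_\lambda\leq0$. Write
$\norm{f}_\Lambda^2:=\int\abs{\Lambda_\lambda}\abs{\hat f}^2$, and let $f$ and
$f_0$ be as in Lemma~\ref{lemma:Krein}. With $\beta:=\pi/4-\theta/2$, we have
$\Re(e^{i\beta}\alpha)\geq0$ and
$\Re(e^{i\beta}\Lambda_\lambda)\geq\sin\beta\,\abs{\Lambda_\lambda}$. Pairing
$(\Lambda_\lambda+\alpha)f=\Lambda_\lambda f_0$ with~$f$ gives
\begin{equation}\label{eq:res1}
  \sin\beta\,\norm{f}_\Lambda\leq\norm{f_0}_\Lambda .
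\end{equation}
Let $u_0:=R_0(\lambda)g$ and $u_D:=R_D(\lambda)g$, so that
$P_\lambda f_0=u_0-u_D$. By~\eqref{eq:Green} with $v=u_0$ and the weak equation
for~$u_0$,
\[
  \ip{\Lambda_\lambda f_0}{f_0}
  =\ip{g}{u_0}-\ip{u_D}{g}+2i\Im\lambda\,\ip{u_D}{u_0}.
\]
Since $\Im\lambda\,\norm{u_0}^2=\Im\ip{u_0}{g}$, and likewise for $u_D$, the
modulus of the right-hand side is at most $\nu_\lambda(g)^2$. As
$\Lambda_\lambda$ takes values in one quadrant,
\begin{equation}\label{eq:res2}
  \norm{f_0}_\Lambda^2\leq\sqrt2\,\abs{\ip{\Lambda_\lambda f_0}{f_0}}
  \leq\sqrt2\,\nu_\lambda(g)^2 .
\end{equation}
The same computation gives
$\norm{f_0'}_\Lambda^2\leq\sqrt2\,\nu_\lambda(g')^2$ for
$f_0':=\gamma R_0(\bar\lambda)g'$. Finally, \eqref{eq:Krein}
and~\eqref{eq:Green} with $v=R_0(\bar\lambda)g'$ yield
\[
  \ip{(R_\alpha(\lambda)-R_D(\lambda))g}{g'}=\ip{P_\lambda f}{g'}
  =\ip{\Lambda_\lambda f}{f_0'} .
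\]
Now \eqref{eq:comparison} follows from~\eqref{eq:res1}, \eqref{eq:res2} and
$\sin\beta\geq\frac12\cos\theta$.

For the Laplacian in $\R^n$, the two estimates~\eqref{eq:uniform} (without the
factor $1/\cos\theta$) are the theorems of Kato and Yajima~\cite{KY} and of
Kenig, Ruiz and Sogge~\cite{KRS}. By even and odd reflection they hold for
$R_0(\lambda)$ and $R_D(\lambda)$, and~\eqref{eq:comparison} transfers them to
$R_\alpha(\lambda)$.

\subsubsection*{$\bullet$ Failure for $\alpha=i$.}
Take non-zero functions $\chi_1,\chi_2$ with $\hat\chi_1\in C_0^\infty(\R^d)$
and $0\leq\chi_2\in C_0^\infty(0,\infty)$. For large $\ell$ let
$\lambda:=1+i\ell^{-2}$, $g:=\chi_1(x/\ell)\chi_2(y/\ell)e^{-iy}$ and
$g':=e^{2iy}g$. By Lemma~\ref{lemma:Krein} and the formula
$\Lambda_\lambda\hat f_0=\int_0^\infty e^{-y\Lambda_\lambda}\hat g\,dy$,
\[
  \ip{(R_\alpha(\lambda)-R_D(\lambda))g}{g'}
  =\ell^{2d}\int\frac{\abs{\hat\chi_1(\ell\xi)}^2}{\Lambda_\lambda+i}
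  \Big(\int_0^\infty e^{-y(\Lambda_\lambda+i)}\chi_2(y/\ell)\,dy\Big)^2d\xi .
\]
Since $\ell^2(\Lambda_\lambda(\xi/\ell)+i)\to\frac12(1+i\abs{\xi}^2)$ locally
uniformly, this is asymptotic to a non-zero multiple of $\ell^{n+3}$. On the
other hand, $\norm{rg}\norm{rg'}=C\ell^{n+2}$, and $r^{-1}R_D(\lambda)r^{-1}$ is
uniformly bounded. \qed

\appendix

\section{Method of multipliers: Proof of Lemma~\ref{lemma:weighted}}\label{App}

Throughout, $C$ and the constants in $O(\cdot)$ are independent of $K,N,T,T'$.
The definitions give $\rho a_N'=Ka_N^2/\rho\leq a_N$ and
$\abs{(\rho\partial_\rho)^ja_N}\leq C_ja_N$, and hence
\begin{equation}\label{eq:symbol}
  \abs{F^{(j)}}\leq C_j\,a_N\,\rho^{-j}\quad(j\geq1),\qquad
  \tfrac12\leq a_N\leq\rho/K .
\end{equation}
For a real function $\varphi$ let
$B_\varphi:=2\nabla\varphi\cdot\nabla+\Delta\varphi$, where $\nabla$ and
$\Delta$ act in~$x$. This operator is antisymmetric. For real~$q$, integration
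by parts gives
\begin{equation}\label{eq:commutator}
  -\Re\ip{\Delta v+qv}{B_\varphi v}
  =2\int\nabla v\cdot(\nabla^2\varphi)\nabla\bar v
  +\int\big(\nabla\varphi\cdot\nabla q-\tfrac12\Delta^2\varphi\big)\abs{v}^2 .
\end{equation}

\subsubsection*{$\bullet$ Part (i): extension of the weight.}
For $t\geq0$ put
\[
  Y:=K+2t,\qquad\rho:=\sqrt{\abs{x}^2+Y^2},\qquad
  \vartheta:=\arctan\frac{\abs{x}}{Y},\qquad
  \varphi:=F(\rho)+\frac2K\,\vartheta^2 .
\]
At $t=0$ this $\rho$ is the one in~\eqref{eq:weight}, and $w=e^{2\varphi}$. The
function $\vartheta^2$ is homogeneous of degree zero in $(x,Y)$ and smooth away
from the half-line $\{x=0,\,Y\leq0\}$. So the derivatives of $\varphi$ of order
$j\geq1$ in $(x,t)$ are $O(a_N\rho^{-j})$. Moreover, $F'\geq0$ and
$\vartheta_Y=-\abs{x}/\rho^2$ give
\begin{equation}\label{eq:phit}
  \varphi_t\geq-\frac{4\pi}{K\rho}.
\end{equation}
We claim that, for every unit vector $e\in\R^d$,
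\begin{equation}\label{eq:planes}
  (\partial_Y^2+\partial_e^2)\varphi\geq m:=Ka_N^2\rho^{-3}.
\end{equation}
Indeed, for some $c\in[0,1]$,
\[
  (\partial_Y^2+\partial_e^2)F=\frac{2F'}\rho+c\Big(F''-\frac{F'}\rho\Big)
  \geq\rho^{-2}\min\{2a,\rho a'\}.
\]
If $\log\rho\leq T$, then $a=a_N$ and the minimum equals $Ka_N^2/\rho$. If
$\log\rho\geq T$, then $a\geq0$, $\rho a'\geq-2a_N/(KN)\geq-2/K$ and
$Ka_N^2/\rho\leq1/K$. In both cases
$(\partial_Y^2+\partial_e^2)F\geq m-3/(K\rho^2)$. Next, with $s:=\abs{x}$, the
eigenvalues of $\nabla^2\vartheta^2$ are among $\partial_s^2\vartheta^2$ and
$s^{-1}\partial_s\vartheta^2$. Using $\vartheta_{YY}\geq0$, we find
\[
  (\partial_Y^2+\partial_s^2)\vartheta^2=\frac2{\rho^2},\qquad
  (\partial_Y^2+s^{-1}\partial_s)\vartheta^2
  \geq\frac{2(\sin^2\vartheta+\vartheta\cot\vartheta)}{\rho^2}\geq\frac2{\rho^2}.
\]
The second term of $\varphi$ thus contributes at least $4/(K\rho^2)$,
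and~\eqref{eq:planes} follows. In other words,
\[
  \nabla^2\varphi\geq\mu\,\mathrm{Id},\qquad\mu:=m-\tfrac14\varphi_{tt}.
\]
Since $m=a_N'/\rho$, the derivatives of $\mu$ of order $j\geq0$ are
$O(a_N\rho^{-2-j})$.

\subsubsection*{$\bullet$ Part (i): convexity.}
By density we may assume that $\hat k$ has compact support. As $T'<\infty$, the
function $\varphi$ and its derivatives are bounded. Then
$v:=e^{\varphi}e^{-tL}k$ is a smooth function of $t\geq0$ with values in every
Sobolev space, and $\mathcal N(t):=\norm{v(t)}^2$ is bounded because $k\in\G$.
We have
\[
  v_t=Sv-B_\varphi v,\qquad S:=\Delta+q,\qquad
  q:=1+\abs{\nabla\varphi}^2+\varphi_t .
\]
Hence $\mathcal N'=2\ip{Sv}{v}$ and, by~\eqref{eq:commutator},
\[
  \tfrac12\mathcal N''=2\norm{Sv}^2
  +4\int\nabla v\cdot(\nabla^2\varphi)\nabla\bar v
  +\int\big(q_t+2\nabla\varphi\cdot\nabla q-\Delta^2\varphi\big)\abs{v}^2 .
\]
The second term is at least
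\[
  4\int\mu\abs{\nabla v}^2=\int(4\mu q+2\Delta\mu)\abs{v}^2-4\Re\ip{Sv}{\mu v},
\]
and $2\norm{Sv}^2-4\Re\ip{Sv}{\mu v}\geq-2\norm{\mu v}^2$. Therefore
\[
  \tfrac12\mathcal N''\geq\int\big(q_t+4\mu q+2\nabla\varphi\cdot\nabla q
  +2\Delta\mu-2\mu^2-\Delta^2\varphi\big)\abs{v}^2 .
\]
By the derivative bounds above and $\frac12\leq a_N\leq\rho$, we have
$q_t=\varphi_{tt}+O(a_N^2\rho^{-3})$ and $4\mu q=4\mu+O(a_N^2\rho^{-3})$, and
each of the other four terms is $O(a_N^2\rho^{-3})$. As $\varphi_{tt}+4\mu=4m$,
the bracket is at least $(4K-C)a_N^2\rho^{-3}$, which is non-negative for
large~$K$.

So $\mathcal N$ is convex and bounded on $[0,\infty)$, and consequently
\[
  0\geq\tfrac12\mathcal N'(0)
  =\int w\,\varphi_t(\cdot,0)\abs{k}^2-\Re\ip{Lk}{k}_w .
\]
Together with~\eqref{eq:phit}, this is~\eqref{eq:Garding}.

\subsubsection*{$\bullet$ Part (ii).}
Here $\rho$ is again as in~\eqref{eq:weight}. Multiplying $k$ by a cut-off at
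scale~$\ell$ produces a commutator with $L$ whose weighted norm is
$O(\ell^{-1/2})$, because $k\in H^1$ and $w/\rho$ is bounded. We may therefore
assume, after mollification, that $k\in C_0^\infty(\R^d)$. Put $v:=e^Fk$,
$q:=1+\abs{\nabla F}^2$ and
\[
  g:=e^FLk=-\Delta v-qv+B_Fv,\qquad J:=\int\frac{\abs{v}^2}{\rho}.
\]
We use the multipliers $B_\rho v$, $v/\rho$ and~$v$. Integrating by parts,
\[
  \Re\ip{B_Fv}{B_\rho v}=4\int F'\abs{\nabla\rho\cdot\nabla v}^2
  +\int\big(\Delta F\Delta\rho
  -\operatorname{div}(\Delta\rho\,\nabla F+\Delta F\,\nabla\rho)\big)\abs{v}^2 .
\]
By~\eqref{eq:symbol}, the coefficients of $\abs{v}^2$ here and
in~\eqref{eq:commutator} with $\varphi=\rho$ are $O(a_N^2\rho^{-3})$, hence
$O(K^{-2}\rho^{-1})$. Since
$\nabla^2\rho=\rho^{-1}(\mathrm{Id}-\nabla\rho\otimes\nabla\rho)$ and
$4F'\geq2/\rho$, we obtain
\[
  \Re\ip{g}{B_\rho v}\geq2\int\frac{\abs{\nabla v}^2}{\rho}-CK^{-2}J .
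\]
Similarly,
\begin{align*}
  \Re\ip{g}{v/\rho}
  &=\int\frac{\abs{\nabla v}^2-q\abs{v}^2}{\rho}
  -\int\big(\tfrac12\Delta\rho^{-1}+\nabla F\cdot\nabla\rho^{-1}\big)\abs{v}^2\\
  &\leq\int\frac{\abs{\nabla v}^2}{\rho}-(1-CK^{-2})J .
\end{align*}
Subtracting twice the second inequality from the first gives
\[
  (2-CK^{-2})J\leq\norm{g}\big(2\norm{\nabla v}+CK^{-1}\norm{v}\big).
\]
If $\norm{g}\leq\norm{v}/K$, then
$\norm{\nabla v}^2=\Re\ip{g}{v}+\int q\abs{v}^2\leq(1+2/K)\norm{v}^2$, and so
$J\leq(1+C/K)\norm{g}\norm{v}$ for large~$K$. In the opposite case,
$J\leq\norm{v}^2/K\leq\norm{g}\norm{v}$ directly. By~(W1), we get
\eqref{eq:Morawetz} with the constant $e^{\pi^2/K}(1+C/K)$, which is at most
$9/8$ for large~$K$. \qed

\end{document}
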